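\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}

\title{The sharp exponent for induced vertex Folkman numbers\\ of triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every triangle-free graph $G$ on $n$ vertices and every fixed $r$, we construct a triangle-free graph on $O(n^{5/2}\log^4 n)$ vertices in which every $r$-coloring of the vertices has a monochromatic induced copy of $G$. This improves the cubic bound of Dudek and R\"odl. No smaller exponent works for all $r$, since some $G$ require $n^{5/2-3/2^r-o(1)}$ vertices. The lower bound holds for every fixed clique number. It shows that the almost quadratic bound of Brown and R\"odl fails by a power of $n$ once the host must have the same clique number as $G$.
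\end{abstract}

\noindent\textbf{Keywords:} Folkman number, induced subgraph, clique number, generalized quadrangle

\section{Introduction}

A graph $H$ is \emph{$r$-Ramsey} for a graph $G$ if every coloring of $V(H)$ with $r$ colors has a color class containing an induced copy of $G$. It is \emph{$\eta$-dense} for $G$ if every set of at least $\eta|V(H)|$ vertices contains an induced copy of $G$. A graph that is $(1/r)$-dense for $G$ is $r$-Ramsey for $G$.

Folkman~\cite{Fo} proved that every graph $G$ has an $r$-Ramsey graph $H$ with the same clique number, $\omega(H)=\omega(G)$. The least order of such an $H$ is the \emph{induced vertex Folkman number} $f(G,r)$. We write $d(G,\eta)$ for the least order of an $\eta$-dense graph for $G$ with the same clique number. The maxima of these quantities over all $n$-vertex graphs $G$ with $\omega(G)=k$ are denoted by $f_k(n,r)$ and $d_k(n,\eta)$.

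If the clique number of $H$ is unrestricted, Brown and R\"odl~\cite{BR} showed that $O_r(n^2\log^2 n)$ vertices suffice for every $n$-vertex graph. With the restriction, Folkman's proof gives an enormous bound, which Dudek and R\"odl~\cite{DR} reduced to $f(G,r)=O_r(n^3\log^3 n)$. Dudek, Ramadurai and R\"odl~\cite{DRR} saved a further factor of $\omega(G)$, up to logarithms. For bounded clique number the bound remained cubic. When $G$ is complete, almost quadratic bounds were obtained by Dudek and R\"odl~\cite{DR2} and by H\`an, R\"odl and Szab\'o~\cite{HRS}.

A short argument gives a quadratic lower bound. Suppose that $G$ has a clique and an independent set, both of size $t=\lfloor n/2\rfloor$, and that $H$ has fewer than $t^2$ vertices. Color red a maximal family of disjoint independent $t$-sets of $H$, and color the rest blue. Then there is no red clique and no blue independent set of size $t$. This argument makes no use of the restriction on $\omega(H)$, and to our knowledge no superquadratic lower bound was known for any $G$. The exponent was thus only known to lie between $2$ and $3$, and it was open whether preserving the clique number costs a power of $n$. We show that it does, and we determine the exponent for triangle-free graphs.

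\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, for all sufficiently large $n$ and all $2\le r\le\sqrt{\log n}$,
\[
 \frac{c\,n^{5/2-3/2^r}}{r\log^3 n}\;\le\; f_2(n,r)\;\le\; C r^8 n^{5/2}\log^4 n .
\]
The lower bound also holds for $f_k(n,r)$ for every fixed $k\ge 3$, with $c$ depending on $k$.
\end{theorem}

Hence $5/2$ is the least $\gamma$ such that $f_2(n,r)\le n^{\gamma+o(1)}$ for every fixed $r$. Three colors already require $n^{17/8-o(1)}$ vertices. In the density version the bounds agree up to logarithmic factors.

\begin{theorem}\label{thm:density}
There are constants $c,C>0$ such that, for all sufficiently large $n$ and all $0<\eta\le 1/3$,
\[
 \frac{c\,n^{5/2}}{\log^3 n}\;\le\; d_2(n,\eta)\;\le\; C\eta^{-8} n^{5/2}\log^4 n .
\]
The lower bound also holds for $d_k(n,\eta)$ for every fixed $k\ge3$, with $c$ depending on $k$.
\end{theorem}

Our construction follows the scheme that Sadhukhan and Sahoo~\cite{SS} used for squares of bipartite graphs. They split the lines of a projective plane into copies and attach an independent random label to every incidence. Adjacency of two points is then decided by their labels on the line joining them, so a large vertex set faces enough independent trials to beat a union bound. Random labels on lines also underlie~\cite{BR,DR}, and the use of generalized quadrangles to control cliques is due to Dudek and R\"odl. We split the \emph{points} into copies, and let the label of an incidence place a whole independent set of $G$ on the copies of that point. A line then needs only about $\sqrt n$ points, and a much smaller, unbalanced quadrangle can be used.

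For the lower bound we prove that the induced copies of a random $n$-vertex bipartite graph in a host $H$ of polynomial size can all be met by about $e(H)/n^2$ vertices. A dense host must therefore have degrees of about $n^2$. In a triangle-free host, this yields independent sets so large that about $\sqrt n$ of them cover most vertices, unless the host has about $n^{5/2}$ vertices.

\begin{remark}
Two questions remain open. For a single fixed $r$, the exponents in Theorem~\ref{thm:main} differ by $3/2^r$. For clique number $k\ge3$, the optimal exponent lies between $5/2$ and $3$, and is at most $8/3$ when $k=3$ (Remark~\ref{rem:K4}).
\end{remark}

\section{Preliminaries}

Graphs are finite and simple, and logarithms are natural unless a base is shown. We write $[a]=\{1,\dots,a\}$. The number of edges and the chromatic number of $H$ are $e(H)$ and $\chi(H)$. A vertex set is \emph{$K_k$-free} if it contains no clique of size $k$.

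\begin{definition}[Generalized quadrangle]
A \emph{generalized quadrangle of order $(s,t)$} consists of a set $\PP$ of points and a set $\LL$ of lines such that:
\begin{itemize}
\item every line has $s+1$ points, and every point is on $t+1$ lines;
\item two distinct points are on at most one common line;
\item a point outside a line $\ell$ is collinear with exactly one point of $\ell$.
\end{itemize}
\end{definition}

Counting incidences gives $(s+1)|\LL|=(t+1)|\PP|$. By the last axiom, any set of pairwise collinear points lies on one line. We also use that $|\PP|=(s+1)(st+1)$, and that quadrangles of orders $(q,q^2)$ and $(q^2,q^3)$ exist for every prime power $q$; see~\cite{PT}.

The next result is due to Erd\H{o}s~\cite{Er} for $k=2$, and to Mubayi and Verstraete~\cite{MV} for $k\ge3$.

\begin{theorem}\label{thm:ER}
For every $k\ge2$ there is $c_k>0$ such that, for all sufficiently large $n$, some $K_{k+1}$-free graph on $n$ vertices has no $K_k$-free set of $c_k\sqrt n\log n$ or more vertices.
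\end{theorem}

We will need the following standard facts, whose short proof we include.

\begin{lemma}\label{lem:peel}
Let $k\ge2$, and let $H$ be a $K_{k+1}$-free graph on $N\ge1$ vertices.
\begin{enumerate}[(i)]
\item For every integer $D\ge1$, one can delete at most $N/D$ sets, each $K_k$-free, so that the remaining graph has maximum degree at most $D-1$.
\item $V(H)$ is a union of at most $2\lceil\sqrt N\rceil$ sets that are $K_k$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Every neighborhood in $H$ is $K_k$-free. While some vertex has $D$ neighbors in the remaining graph, delete $D$ of them. This proves~(i). For~(ii), take $D=\lceil\sqrt N\rceil$ and partition the remaining graph greedily into at most $D$ independent sets.
\end{proof}

\section{Upper bound for triangle-free graphs}\label{sec:upper}

Let $G$ be a graph on $n\ge2$ vertices. Partition $V(G)$ into independent sets $I_1,\dots,I_b$, possibly empty, each of size at most $a$. Fix a generalized quadrangle $(\PP,\LL)$ of order $(s,t)$.

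\medskip
\emph{Construction:} The graph $H$ has vertex set $\PP\times[a]$, and $\{p\}\times[a]$ is called the \emph{fiber} of $p$. Independently for every incidence $(p,\ell)$, choose $j\in[b]$ uniformly at random, and then choose a uniformly random injection $\iota\colon I_j\to[a]$. For $x\in I_j$, the vertex $(p,\iota(x))$ receives the \emph{label $x$ on $\ell$}. The other vertices of the fiber have no label on $\ell$.

Two vertices $(p,i)$ and $(p',i')$ are adjacent exactly when $p\ne p'$, the points $p,p'$ lie on a line $\ell$, and the two vertices have labels on $\ell$ that are adjacent in $G$.

\begin{lemma}\label{lem:basic}
The following hold for every outcome of the random choices.
\begin{enumerate}[(i)]
\item $\omega(H)\le\omega(G)$.
\item Let $S\subseteq V(H)$ and $\ell\in\LL$. If every vertex of $G$ is the label on $\ell$ of a vertex of $S$, then $S$ contains an induced copy of $G$.
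\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of a clique of size at least two lie in the fibers of distinct, pairwise collinear points. These points are on one line, and the labels on that line form a clique of the same size in $G$. This proves~(i).

For~(ii), choose one vertex of $S$ with each label. Two chosen vertices in the same fiber are nonadjacent. So are their labels, which belong to the same set $I_j$. For two chosen vertices in different fibers, $\ell$ is the only line through the two points, so they are adjacent exactly when their labels are.
\end{proof}

\begin{lemma}\label{lem:prob}
Let $0<\eta\le1$, and suppose that
\begin{equation}\label{eq:st}
 s+1\ge 16\,b\,\eta^{-2}\log n
 \qquad\text{and}\qquad
 t+1\ge 64\,ab\,\eta^{-3}.
\end{equation}
Then, with positive probability, $H$ is $\eta$-dense for $G$.
\end{lemma}

\begin{proof}
Fix $S\subseteq V(H)$ with $|S|\ge\eta a|\PP|$. Call a point \emph{heavy} if its fiber has at least $\eta a/2$ vertices in $S$. At least $\eta|\PP|/2$ points are heavy, and they take part in at least
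\[
 \tfrac12\eta(t+1)|\PP|=\tfrac12\eta(s+1)|\LL|
\]
incidences. Call a line \emph{heavy} if it has at least $\eta(s+1)/4$ heavy points. The other lines account for at most half of the displayed number of incidences, so at least $\eta|\LL|/4$ lines are heavy.

Let $\ell$ be a heavy line and let $x\in V(G)$. For a heavy point $p\in\ell$, the probability that a vertex of $S$ in the fiber of $p$ has label $x$ on $\ell$ is at least $\eta/(2b)$. These events are independent for different $p$. Hence the probability that some vertex of $G$ does not occur on $\ell$ as the label of a vertex of $S$ is at most
\[
 n\exp\Bigl(-\frac{\eta^2(s+1)}{8b}\Bigr)\le\exp\Bigl(-\frac{\eta^2(s+1)}{16b}\Bigr).
\]
Different lines use different incidences. By Lemma~\ref{lem:basic}(ii), the probability that $S$ contains no induced copy of $G$ is therefore at most
\[
 \exp\Bigl(-\frac{\eta^3(s+1)|\LL|}{64b}\Bigr)
 =\exp\Bigl(-\frac{\eta^3(t+1)|\PP|}{64b}\Bigr)\le e^{-a|\PP|}.
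\]
There are at most $2^{a|\PP|}$ sets $S$, so the union bound finishes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $G$ have $n\ge2$ vertices, and let $\kappa$ be an integer with $\max\{\chi(G),\sqrt n\}\le\kappa\le n$. For every $0<\eta\le1$,
\[
 d(G,\eta)=O\bigl(\eta^{-8}\,n\kappa^3\log^4 n\bigr),
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
Put $a=\lceil n/\kappa\rceil\le 2n/\kappa$ and $b=2\kappa$. Cutting the classes of a proper $\kappa$-coloring into pieces of size at most $a$ produces at most $\kappa+n/a\le b$ independent sets. By Bertrand's postulate there is a prime $q$ with
\[
 32\kappa\eta^{-2}\log n\le q\le 64\kappa\eta^{-2}\log n .
\]
Take $(s,t)=(q,q^2)$. The first condition in~\eqref{eq:st} holds by the choice of $q$. The second holds because $ab\le4n\le4\kappa^2$ and $q\ge16\kappa\eta^{-3/2}$.

Lemmas~\ref{lem:basic} and~\ref{lem:prob} give an $\eta$-dense graph $H$ with $\omega(H)\le\omega(G)$. Equality holds since $H$ contains $G$. The order of $H$ is $a(q+1)(q^3+1)\le 8nq^4/\kappa$, as required.
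\end{proof}

\begin{remark}\label{rem:K4}
A $K_4$-free graph on $N$ vertices has an independent set of size $\lfloor N^{1/3}\rfloor$, by the Erd\H{o}s--Szekeres bound. Removing such sets repeatedly partitions an $n$-vertex $K_4$-free graph with $a\le n^{1/3}$ and $b=O(n^{2/3})$. For fixed $\eta$, condition~\eqref{eq:st} holds with $(s,t)=(q^2,q^3)$ and a suitable prime $q=O(n^{1/3}\sqrt{\log n})$. Thus $d_3(n,\eta)=O_\eta(n^{8/3}\log^{7/2}n)$.
\end{remark}

\section{Hitting the induced copies of a random bipartite graph}\label{sec:hit}

This section contains the main step of the lower bound. We show that, for a suitable bipartite graph $B$, a host needs many edges to make its induced copies of $B$ hard to destroy. Informally, copies in which the vertices take new roles cannot keep reusing old edges, because this would allow us to predict $B$ from a short description.

Let $X$ and $Y$ be disjoint sets of size $m$, and let $\beta\colon X\times Y\to\{0,1\}$. The bipartite graph $B$ joins $x\in X$ to $y\in Y$ when $\beta(x,y)=1$. Put
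\[
 L=\Bigl\lfloor \frac{m}{10^4\log m}\Bigr\rfloor .
\]

\begin{definition}[Guessing scheme]
A \emph{guessing scheme} consists of:
\begin{itemize}
\item a set $S\subseteq X$ with $|S|\ge m/2$;
\item for each $x\in S$, a partial function $\varphi_x$ from $[m^5]$ to $X\setminus\{x\}$;
\item for each $y\in Y$, a partial function $\varphi_y$ from $[m^5]$ to $Y$.
\end{itemize}
Each partial function is defined at no more than $L$ places. The \emph{guess} at $(x,y)\in S\times Y$ is $\beta(\varphi_x(j),\varphi_y(j))$, where $j$ is the largest index at which both functions are defined. If there is no such index, the guess is $0$. The guess is \emph{wrong} if it differs from $\beta(x,y)$.
\end{definition}

\begin{lemma}\label{lem:B}
For all sufficiently large $m$, there is a choice of $\beta$ with the following properties.
\begin{enumerate}[(i)]
\item For distinct $x,x'\in X$, we have $\beta(x,y)\ne\beta(x',y)$ for at least $m/3$ elements $y\in Y$.
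\item There is $X_0\subseteq X$ with $|X_0|\le5\log m$ such that the vectors $(\beta(x,y))_{x\in X_0}$, for $y\in Y$, are pairwise distinct.
\item Every guessing scheme makes at least $m^2/10$ wrong guesses.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the entries of $\beta$ independently and uniformly. By Hoeffding's inequality, (i) fails with probability at most $m^2e^{-m/18}$. A fixed set $X_0$ of size $\lceil3\log_2m\rceil$ fails~(ii) with probability at most $m^2\cdot m^{-3}$.

For~(iii), fix a scheme. From each entry $(x,y)\in S\times Y$ draw an arrow to the entry $(\varphi_x(j),\varphi_y(j))$ used for its guess, if there is one. There are no loops, since $\varphi_x(j)\neq x$. Each entry has at most one outgoing arrow, so the directed cycles are disjoint and have length at least two. Discard one entry from each cycle, and call the other entries of $S\times Y$ \emph{retained}. Their number $z$ is at least $|S|m/2\ge m^2/4$.

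The arrows leaving retained entries form no directed cycle. We may therefore reveal all entries of $\beta$ in an order in which each retained entry comes after the entry it points to. The guess at a retained entry is then determined before that entry is revealed. Hence the number of wrong guesses at retained entries is binomial with parameters $z$ and $1/2$. As $m^2/10\le0.4z$, this number is less than $m^2/10$ with probability at most $e^{-z/50}\le e^{-m^2/200}$.

For large $m$, the number of schemes is at most
\[
 2^m(m^6+1)^{2mL}\le\exp(m+14mL\log m)\le e^{m^2/500}.
\]
So all three properties hold with probability tending to $1$.
\end{proof}

From now on $B$ is the graph given by Lemma~\ref{lem:B}. Let $H$ be any graph with at most $m^3$ vertices. Write $h(v,w)=1$ if $vw\in E(H)$, and $h(v,w)=0$ otherwise, including when $v=w$. An induced copy of $B$ in $H$ is given by an injection $\psi\colon X\cup Y\to V(H)$, and satisfies $h(\psi(x),\psi(y))=\beta(x,y)$ for all $x\in X$ and $y\in Y$.

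\begin{definition}[Frame]
Let $A\subseteq V(H)$. A \emph{frame in $A$} is a family $(C_y)_{y\in Y}$ of pairwise disjoint nonempty subsets of $A$. A pair $(x,v)\in X\times A$ \emph{fits} the frame if
\begin{equation}\label{eq:fit}
 \sum_{y\in Y}\frac{|\{w\in C_y: h(v,w)\ne\beta(x,y)\}|}{|C_y|}\le\frac m{40}.
\end{equation}
\end{definition}

For a given frame and vertex $v$, at most one pair $(x,v)$ fits. Indeed, if $\beta(x,y)\ne\beta(x',y)$, then the $y$-terms of~\eqref{eq:fit} for $(x,v)$ and $(x',v)$ add up to $1$. By Lemma~\ref{lem:B}(i), the two sums together are at least $m/3$.

We first show that few frames account for all copies of $B$. The proof is a fingerprint argument of the kind introduced by Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:frames}
For every $A\subseteq V(H)$ there is a collection of at most $\exp(625\log^2m)$ frames in $A$ with the following property. For every induced copy $\psi$ of $B$ inside $A$, some frame of the collection is fitted by all the pairs $(x,\psi(x))$, $x\in X$.
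\end{lemma}

\begin{proof}
For $\Phi\subseteq X\times A$ and $y\in Y$, put
\[
 C_y(\Phi)=\{w\in A: h(v,w)=\beta(x,y)\text{ for all }(x,v)\in\Phi\}.
\]
Our collection consists of those families $(C_y(\Phi))_{y\in Y}$ with $|\Phi|\le125\log m$ that are frames. Its size is at most $(m^4+1)^{125\log m}\le\exp(625\log^2m)$.

Given $\psi$, start with $\Phi=\{(x,\psi(x)):x\in X_0\}$. While some pair $(x,\psi(x))$ does not fit $(C_y(\Phi))_{y\in Y}$, add that pair to $\Phi$. At all times the sets $C_y(\Phi)$ are disjoint by Lemma~\ref{lem:B}(ii), and $\psi(y)\in C_y(\Phi)$. So they form a frame.

Consider one addition, and let $\varepsilon_y$ be the $y$-term of~\eqref{eq:fit} for the added pair. The product $\prod_y|C_y(\Phi)|$ is multiplied by $\prod_y(1-\varepsilon_y)<e^{-m/40}$. This product starts at no more than $m^{3m}$ and never falls below $1$. Hence there are at most $120\log m$ additions, and the final frame belongs to the collection.
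\end{proof}

The next lemma records a small set of pairs $(x,v)$, to be read as roles $x$ that vertices $v$ can play. Its proof counts the mistakes of a predictor that is revised step by step, as in online learning~\cite{Li}.

\begin{lemma}\label{lem:lists}
Put $M=40e(H)/m^2$. There are sets $A\subseteq V(H)$ and $\Lambda\subseteq X\times V(H)$ such that:
\begin{enumerate}[(i)]
\item $|V(H)\setminus A|\le 2mM/L$ and $|\Lambda|\le mM$;
\item for every frame in $A$, fewer than $m/2$ elements $x\in X$ occur in a pair $(x,v)\notin\Lambda$ that fits the frame.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain $A$, $\Lambda$ and a function $g\colon V(H)\times V(H)\to\{0,1\}$. Initially $A=V(H)$, $\Lambda=\varnothing$ and $g\equiv0$. A \emph{mistake} is an ordered pair on which $g$ and $h$ differ. At the start there are $2e(H)\le m^6$ mistakes.

As long as~(ii) fails, we perform the following step. Choose a frame $(C_y)_{y\in Y}$ in $A$, a set $S\subseteq X$ with $|S|\ge m/2$, and fitting pairs $(x,v_x)\notin\Lambda$ for $x\in S$. The vertices $v_x$ are distinct, since a vertex occurs in at most one fitting pair. Averaging over uniformly random choices and using~\eqref{eq:fit}, we can select vertices $w_y\in C_y$ such that
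\begin{equation}\label{eq:err}
 |\{(x,y)\in S\times Y: h(v_x,w_y)\ne\beta(x,y)\}|\le m^2/40 .
\end{equation}
The vertices $w_y$ are also distinct. Reset $g(v_x,w_y)$ to $\beta(x,y)$ for all $(x,y)\in S\times Y$, and add the pairs $(x,v_x)$ to $\Lambda$. We say that the vertices $v_x$ and $w_y$ are \emph{used} in this step. Finally, remove from $A$ every vertex that has now been used in $L$ steps.

We claim that each step lowers the number of mistakes by at least $m^2/20$. Consider a step, and assume the claim for all earlier steps. There are then at most $20m^4\le m^5$ earlier steps, which we number in order. Define a guessing scheme on the current set $S$ as follows.
\begin{itemize}
\item Put $\varphi_x(j)=x'$ if the current vertex $v_x$ was chosen as $v_{x'}$ in step $j$.
\item Put $\varphi_y(j)=y'$ if the current vertex $w_y$ was chosen as $w_{y'}$ in step $j$.
\end{itemize}
These vertices are still in $A$, so each function is defined at fewer than $L$ places. Moreover $\varphi_x(j)\ne x$, because $(x,v_x)$ was not in $\Lambda$ before the current step. Thus we have a valid scheme.

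The value $g(v_x,w_y)$ was reset in exactly those earlier steps $j$ for which both $\varphi_x(j)$ and $\varphi_y(j)$ are defined. Its value before the current step is therefore the guess of the scheme at $(x,y)$. By Lemma~\ref{lem:B}(iii) and~\eqref{eq:err}, at least $m^2/10-m^2/40$ of the pairs $(v_x,w_y)$ are mistakes before the step. By~\eqref{eq:err}, at most $m^2/40$ of them are mistakes after it. No other value of $g$ changes, and the claim follows.

The process consequently stops after at most $2e(H)/(m^2/20)=M$ steps, and then~(ii) holds. Each step adds at most $m$ pairs to $\Lambda$ and uses at most $2m$ vertices, which gives~(i).
\end{proof}

Combining the last two lemmas gives the hitting set.

\begin{theorem}\label{thm:hit}
There is an absolute constant $C_0$ such that, for all sufficiently large $m$, every graph $H$ with at most $m^3$ vertices has a set of at most
\[
 C_0\,\frac{e(H)\log^2m}{m^2}
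\]
vertices that meets every induced copy of $B$.
\end{theorem}

\begin{proof}
Take $M$, $A$ and $\Lambda$ from Lemma~\ref{lem:lists}, and apply Lemma~\ref{lem:frames} to $A$. Call $x\in X$ \emph{recorded} for a frame if every pair $(x,v)$ fitting that frame belongs to $\Lambda$. For each frame in $A$, more than half of $X$ is recorded.

Let $T$ consist of $\tau=\lceil1000\log^2m\rceil$ independent uniform samples from $X$. The probability that some frame of the collection has no recorded element in $T$ is at most $\exp(625\log^2m)\,2^{-\tau}=o(1)$. The expected size of $\Lambda\cap(T\times V(H))$ is at most $\tau|\Lambda|/m\le\tau M$. By Markov's inequality we can fix $T$ so that this size is at most $3\tau M$ and every frame of the collection has a recorded element in $T$. Put
\[
 W=(V(H)\setminus A)\cup\{v:(x,v)\in\Lambda\text{ for some }x\in T\}.
\]
Then $|W|\le 2mM/L+3\tau M=O(M\log^2m)$, which is the required bound.

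Let $\psi$ be an induced copy of $B$. If it is not contained in $A$, it meets $W$. Otherwise, take a frame of the collection fitted by all pairs $(x,\psi(x))$, and take $x\in T$ recorded for this frame. Then $(x,\psi(x))\in\Lambda$, so $\psi(x)\in W$.
\end{proof}

\section{Lower bound for every fixed clique number}\label{sec:lower}

Fix $k\ge2$, let $n$ be sufficiently large in terms of $k$, and put $m=\lfloor n/4\rfloor$. Let $R$ be the graph of Theorem~\ref{thm:ER} on $n-2m\ge n/2$ vertices. Let $G_{n,k}$ be the disjoint union of $R$ and $B$. It has $n$ vertices and clique number $k$. Set
\[
 u_0=\Bigl\lfloor\frac{\sqrt n}{2c_k\log n}\Bigr\rfloor .
\]
In $R$, any $u_0$ sets that are $K_k$-free cover fewer than $n/2$ vertices. So a vertex set in a host graph contains no induced copy of $G_{n,k}$ in either of two cases: if it is a union of at most $u_0$ sets that are $K_k$-free, or if it contains no induced copy of $B$.

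The next lemma splits a small host into one set of each kind and a remainder. For a positive integer $u$, write
\[
 Q(u)=\frac{u\,m^2}{C_0\log^2m}.
\]

\begin{lemma}\label{lem:split}
Let $H$ be a $K_{k+1}$-free graph on $N\le m^3$ vertices, and let $u\ge1$ be an integer. Then $V(H)$ has a partition into sets $Z,U,W$ such that:
\begin{itemize}
\item $Z$ is a union of at most $u$ sets that are $K_k$-free;
\item $U$ contains no induced copy of $B$;
\item $|W|\le N^2/Q(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $N\ge1$. Apply Lemma~\ref{lem:peel}(i) with $D=\lceil N/u\rceil$, and let $Z$ be the union of the deleted sets. The graph $H-Z$ has maximum degree less than $N/u$, and hence at most $N^2/u$ edges. Let $W$ be the set given by Theorem~\ref{thm:hit} for $H-Z$, and let $U$ consist of all other vertices.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $k\ge2$ there is $c>0$ such that, for all sufficiently large $n$,
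\begin{enumerate}[(i)]
\item $d(G_{n,k},\eta)\ge c\,n^{5/2}/\log^3n$ for every $0<\eta\le1/3$;
\item $f(G_{n,k},r)\ge c\,n^{5/2-3/2^r}/(r\log^3n)$ for every $2\le r\le\sqrt{\log n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be a $K_{k+1}$-free graph on $N$ vertices. Since $Q(u_0)=\Theta_k(n^{5/2}/\log^3n)$ is less than $m^3$, Lemma~\ref{lem:split} applies to all graphs considered below.

For~(i), suppose that $N\le Q(u_0)/3$, and apply the lemma with $u=u_0$. Then $|W|\le N/3$, so one of $Z$ and $U$ has at least $N/3$ vertices. Neither contains an induced copy of $G_{n,k}$. Hence $H$ is not $\eta$-dense for $G_{n,k}$.

For~(ii), put $u=\lfloor u_0/r\rfloor$ and $Q=Q(u)$, so that $Q=\Theta_k\bigl(n^{5/2}/(r\log^3n)\bigr)$. Suppose that $N\le Qn^{-3/2^r}$. Let $W_0=V(H)$. For $j=1,\dots,r-1$, apply Lemma~\ref{lem:split} to $H[W_{j-1}]$ to obtain a partition $W_{j-1}=Z_j\cup U_j\cup W_j$. Since $|W_j|/Q\le(|W_{j-1}|/Q)^2$, we have
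\[
 |W_{r-1}|\le Q\Bigl(\frac NQ\Bigr)^{2^{r-1}}\le Qn^{-3/2}\le\frac{u\sqrt n}{C_0\log^2m}\le\frac{u^2}{9}.
\]
The last inequality holds for large $n$ because $u=\Omega_k(\sqrt n/\log^{3/2}n)$. By Lemma~\ref{lem:peel}(ii), the set $W_{r-1}$ is a union of at most $u$ sets that are $K_k$-free.

Give color $j$ to $U_j$ for $1\le j\le r-1$, and give color $r$ to $Z_1\cup\dots\cup Z_{r-1}\cup W_{r-1}$. None of the first $r-1$ classes contains an induced copy of $B$. The last class is a union of at most $ru\le u_0$ sets that are $K_k$-free. Hence $H$ is not $r$-Ramsey for $G_{n,k}$.
\end{proof}

\begin{remark}
Every neighborhood in $R$ is $K_k$-free, so $\chi(G_{n,k})=O_k(\sqrt n\log n)$. Together with Theorem~\ref{thm:upper}, this shows that $5/2$ is also the optimal exponent for graphs of any fixed clique number $k\ge 2$ and chromatic number at most $n^{1/2+o(1)}$.
\end{remark}

\section{Proof of the main theorems}

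It remains to put together the bounds of Sections~\ref{sec:upper} and~\ref{sec:lower}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:density}]
Let $G$ be a triangle-free graph on $n$ vertices, with $n$ large. Lemma~\ref{lem:peel}(ii) with $k=2$ gives $\chi(G)\le2\lceil\sqrt n\rceil$. Theorem~\ref{thm:upper} with $\kappa=2\lceil\sqrt n\rceil$ now yields
\[
 d(G,\eta)=O(\eta^{-8}n^{5/2}\log^4n).
\]
Since $f(G,r)\le d(G,1/r)$, both upper bounds follow. The graph $G_{n,k}$ has $n$ vertices and clique number $k$, so Theorem~\ref{thm:lower} gives both lower bounds for every fixed $k\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} J.~I. Brown and V.~R\"odl, A Ramsey type problem concerning vertex colourings, \emph{J. Combin. Theory Ser. B} 52 (1991), 45--52.

\bibitem{DRR} A.~Dudek, R.~Ramadurai and V.~R\"odl, On induced Folkman numbers, \emph{Random Structures Algorithms} 40 (2012), 493--500.

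\bibitem{DR} A.~Dudek and V.~R\"odl, New upper bound on vertex Folkman numbers, in \emph{LATIN 2008}, Lecture Notes in Comput. Sci. 4957, Springer, 2008, 473--478.

\bibitem{DR2} A.~Dudek and V.~R\"odl, An almost quadratic bound on vertex Folkman numbers, \emph{J. Combin. Theory Ser. B} 100 (2010), 132--140.

\bibitem{Er} P.~Erd\H{o}s, Graph theory and probability II, \emph{Canad. J. Math.} 13 (1961), 346--352.

\bibitem{Fo} J.~Folkman, Graphs with monochromatic complete subgraphs in every edge coloring, \emph{SIAM J. Appl. Math.} 18 (1970), 19--24.

\bibitem{HRS} H.~H\`an, V.~R\"odl and T.~Szab\'o, Vertex Folkman numbers and the minimum degree of minimal Ramsey graphs, \emph{SIAM J. Discrete Math.} 32 (2018), 826--838.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{Li} N.~Littlestone, Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm, \emph{Machine Learning} 2 (1988), 285--318.

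\bibitem{MV} D.~Mubayi and J.~Verstraete, On the order of the classical Erd\H{o}s--Rogers functions, \emph{Bull. Lond. Math. Soc.} 57 (2025).

\bibitem{PT} S.~E. Payne and J.~A. Thas, \emph{Finite Generalized Quadrangles}, 2nd ed., European Mathematical Society, 2009.

\bibitem{SS} A.~Sadhukhan and S.~K. Sahoo, Sharp quadratic $\chi$-binding functions for powers of bipartite graphs, arXiv preprint, August 2026.

\end{thebibliography}

\end{document}
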